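# Bandwidth Cost of Repair under Arbitrary Failure Sequences: Exact Limits and Codes Beyond the Regenerating Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed storage system keeps a file alive by rebuilding redundancy as its nodes fail one after another. The standard benchmark for this task is the storage–bandwidth tradeoff of regenerating codes. That tradeoff is optimal when each repair draws equally on its helpers and writes only to the node that just failed. For unrestricted repair, the optimum has been known only to first order, in the limit of vanishing storage overhead.

In this paper we determine the optimum at every overhead. Suppose that $n$ nodes store $\alpha$ symbols each, that a coordinator downloads $\rho\alpha$ symbols per failure, and that the file must survive every sequence of failures. We prove that, as the system grows, the largest possible rate is

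$$\rho\,(1-e^{-1/\rho}).$$

At $\rho=1$ this is $1-1/e$, whereas regenerating codes achieve $1/2$. The converse uses an information flow graph with variable capacities and covers nonlinear, adaptive and amortized repair. The matching construction is explicit and writes asymptotically no more data than the failures erase. We also consider files that must be recoverable from any constant fraction of the nodes. There we show that the regenerating tradeoff is suboptimal at every bandwidth below that of the minimum-storage point.

## I. Introduction

Storage clusters protect their data with erasure codes, and they must continually replace the redundancy that failed devices take with them. Consider a file of $B$ symbols spread over $n$ nodes of $\alpha$ symbols each. Nodes fail one at a time and are replaced by empty ones. After each failure, the system downloads data from the surviving nodes and writes new data. The file has to remain recoverable from any $k$ nodes, whatever the order of the failures. The basic design question is how large the *rate* $B/(n\alpha)$ can be when $\gamma$ symbols are downloaded per failure. We write $\rho=\gamma/\alpha$ throughout.

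Regenerating codes [1] answer this question for one form of repair, in which the replacement node downloads equal amounts from its helpers and no other node changes. When the only goal is to survive the next failure ($k=n-1$) and $n$ is large, their best rate is $\rho/2$ for $\rho\le1$ and $1-1/(2\rho)$ for $\rho\ge1$.

A real system has more freedom. It can postpone work, favor some helpers, write to several nodes, and base these decisions on past failures. Luby [2], [3] pointed out that the bound of [1] does not apply to such systems. He proved that the expression $1-1/(2\rho)$ is nevertheless correct to first order as $\rho\to\infty$. This leaves the following question: *at a fixed storage overhead, how much bandwidth is needed to survive every failure sequence?*

Our approach comes from a different problem. Maturana and Rashmi [4] studied the bandwidth needed to convert data from one code to another. They routed all traffic through a coordinator and treated the amount downloaded from each node as a separate variable. They found that uniform download is suboptimal, because data from different nodes is not equally useful. We apply this idea to an unending sequence of repairs. Here the usefulness of a download depends on which devices have failed and when they were installed.

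**Contributions of this paper.** First, we model repair by an information flow graph whose download capacities may depend on the node, the failure history and the file. By averaging its cuts over a suitably chosen random failure sequence, we show that every scheme satisfies

$$B\le n\gamma\,(1-e^{-\alpha/\gamma})$$

up to lower-order terms (Theorem 3).

Second, we give an explicit construction that meets this bound asymptotically whenever $n-k=o(n)$ (Theorem 6). It groups nodes that entered service together and answers a failure by downloading from the group of the failed node. This settles the question above: the optimal rate is

$$\Phi(\rho):=\rho\,(1-e^{-1/\rho})\qquad\text{for every }\rho>0 .$$

Third, we treat $k=\kappa n$ for every $\kappa\in(0,1]$. We show that the regenerating tradeoff is optimal exactly when $\rho(1-\kappa)\ge1$, that is, from the minimum-storage point onward (Corollary 9). For $\kappa<1$ and smaller $\rho$, we improve on that tradeoff but do not determine the optimum.

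**Organization.** Section II covers background and earlier work. Section III sets up the model, and Section IV proves the converse. Section V contains the constructions. Section VI compares them with existing schemes, and Section VII concludes.

## II. Background and related work

### A. Regenerating codes

In an $(n,k,d)$ regenerating code, a replacement node downloads $\gamma/d$ symbols from each of $d$ helpers. Under *functional repair*, its new content may differ from the lost content. Dimakis et al. [1] proved the cut-set bound

$$B\le\sum_{i=0}^{k-1}\min\{\alpha,\ (d-i)\gamma/d\}, \tag{1}$$

which is achievable for an unbounded number of repairs [5]. The right side is largest for $d=n-1$. When $n\to\infty$ and $k/n\to\kappa$, the corresponding rate tends to

$$R_{\rm reg}(\kappa,\rho)=\int_{1-\kappa}^1\min\{1,\rho s\}\,ds .$$

This equals its maximum value $\kappa$ exactly when $\rho(1-\kappa)\ge1$.

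### B. General repair

Luby [2], [3] introduced a model in which a repairer may read and write arbitrarily and is charged for what it reads. His lower bounds use Poisson failures, so they also hold in the worst case. Liquid storage [6] and its refinements [2], [7] approach these bounds within a factor of two and asymptotically, respectively, as the overhead tends to zero.

We use essentially Luby's model, and Lemma 1 adapts his compression argument. Our construction keeps symbols derived from one codeword on other nodes, as the virtual fragments of [7] also do.

### C. Code conversion

We take three ingredients from [4]:

- the flow graph with a coordinator and variable download capacities;
- the method of summing many cuts and then optimizing over those capacities;
- the aim of changing the parameters of a code while leaving its stored symbols unchanged.

The piggybacks used in [4] are not needed here.

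### D. Other related work

Several works relax the uniformity of regenerating codes but still send all downloaded data to the replacement node. Ernvall et al. [8] showed that nonuniform downloads fixed in advance do not help. Hollmann [9] allowed the helper set to depend on the state of the system and showed that the rate is still at most $1/2$ when $\gamma=\alpha$. Ahmad and Wang [10] studied when choosing helpers improves on (1) for a given $d$. Elishco and Barg [11] obtained gains in time-average capacity under random failures.

Centralized multi-node repair [12] has a coordinator but uses uniform downloads. Recent results on exact repair [13] and on functional repair with low disk access [14] also assume uniform downloads.

Proving a worst-case bound through a random input is Yao's method [15]. The harmonic download schedule of Section V resembles the balancing rule for online $b$-matching [16], where $1-1/e$ also appears. Recycling old groups of nodes in the background is analogous to segment cleaning in log-structured file systems [17].

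## III. Modeling repair with variable downloads

There are $n$ nodes, each holding $\alpha$ symbols of $\mathbb F_q$, and a file $x\in\mathbb F_q^B$. A *failure sequence* is any sequence $v_1,v_2,\ldots$ of nodes. At step $j$, the device at node $v_j$ is replaced by a blank device, and then repair $j$ takes place. A coordinator carries out the repairs. It knows $v_1,\dots,v_j$ but no later failures, and it keeps $M$ symbols of memory from one repair to the next.

A repair consists of finitely many transactions. In each one, the coordinator sends a node an arbitrary instruction and specifies the length of the reply. The node computes its reply and its new content from the instruction and its current content. Each transaction may depend on the failure history, the memory and the earlier replies in that repair. The *download* of a repair is the total length of its replies.

**Definition 1 (Repair scheme).** Let $1\le k\le n-1$. An $(n,k,\alpha,\gamma)$ *repair scheme* consists of an initial encoding and a repair procedure such that, for every file and every failure sequence:

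1. initially and after each repair, the file is determined by any $k$ nodes together with the memory and the failure history;
2. the first $J$ repairs download at most $\gamma J+c_0$ symbols in total, where $c_0$ is a constant of the scheme.

The scheme is *strict* if each individual repair downloads at most $\gamma$ symbols.

Our converse applies to all schemes, and our constructions are strict. Regenerating codes are strict schemes with $M=0$.

**Definition 2 (Capacity).** The capacity $C(\kappa,\rho)$ is the supremum of $\limsup B/(n\alpha)$ over sequences of schemes with

$$n,\alpha\to\infty,\qquad k/n\to\kappa,\qquad M/(n\alpha)\to0,\qquad \limsup\gamma/\alpha\le\rho .$$

The information flow graph has a vertex $(v,j)$ for node $v$ after repair $j$, and a coordinator vertex $c_j$. Its edges are:

- $(v,j-1)\to(v,j)$, of capacity $\alpha$, for $v\ne v_j$;
- $(v,j-1)\to c_j$, of variable capacity equal to the download from $v$ in repair $j$, for $v\neq v_j$;
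- $c_j\to(v,j)$, of unlimited capacity;
- $c_{j-1}\to c_j$, of capacity $M$.

**Remark 1.** As in [2], [3], [12], the parameter $\gamma$ counts downloads and not writes. Our main construction writes $(1+o(1))\alpha$ symbols per failure on average. Asymptotically, this is what a coordinator would write when running a regenerating code.

## IV. Fundamental limit on the bandwidth of repair

We first identify a family of cuts. Fix a failure sequence in which every node fails infinitely often. Let $R_v(j)$ be the number of symbols downloaded from node $v$ after repair $j$ and before the next failure of $v$. The device at $v$ can be cut either at its storage edge or at all of its remaining download edges. Taking the cheaper option for each device gives

$$Z_j=\sum_{v=1}^n\min\{\alpha,R_v(j)\}.$$

Since the capacities may depend on the file, we prove the cut inequality by counting. Put

$$B'=B-M-n\lceil\log_q(\alpha+1)\rceil-1 .$$

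**Lemma 1.** *For a uniformly random file and every $j\ge0$, we have $\mathbb E Z_j\ge B'$.*

*Proof.* Describe the file by the memory after repair $j$ and one string per node. If $R_v(j)\ge\alpha$, the string is the content of $v$ after repair $j$. Otherwise, it is the concatenation of the $R_v(j)$ symbols that $v$ returns before its next failure. The length of the string shows which case applies.

From this description we can replay all later repairs. Devices with known content are simulated, and this includes all devices installed later. The replies of the other devices are read from their strings. Once every node has failed, the whole state is known, and so is the file. Distinct files therefore have distinct descriptions.

At most $q^M(\alpha+1)^nq^z$ descriptions have total string length at most $z$. Hence $\Pr[Z_j\le B'+1-i]\le q^{-i}$ for all $i\ge1$. Summing over $i$ gives $\mathbb E\max\{B'+1-Z_j,0\}\le1$. ∎

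We will average these cuts over a failure sequence generated by independent device lifetimes. Intuitively, a coordinator gains by reading a device just before it becomes likely to fail. The next lemma constructs a lifetime distribution that leaves no particularly favorable age at which to read.

**Lemma 2.** *Let $\Delta>0$ and $\theta=e^{-\Delta}$. There is a continuously distributed random variable $L\geq 1$ with mean*

$$\mu=\frac{1-\theta}{1-\theta-\theta\Delta}$$

*whose survival function $S(a)=\Pr[L>a]$ satisfies*

$$S(u)\,(u-u')\le\theta\int_{u'}^uS(a)\,da+(1-\theta)S(u)\qquad\text{for all }0\le u'\le u. \tag{2}$$

*Proof.* Let $Y_1,Y_2,\dots$ be independent with density $\theta e^y/(1-\theta)$ on $(0,\Delta)$. Then

$$\Pr[Y_1>y]=\frac{(1-\theta e^y)^+}{1-\theta}\quad(y\ge0),\qquad \mathbb E\,e^{-Y_1}=\frac{\theta\Delta}{1-\theta}<1 ,$$

where $z^+=\max\{z,0\}$. Set $W_0=0$ and $W_l=Y_1+\dots+Y_l$, and consider the renewal function

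$$U(y)=\sum_{l\ge0}\Pr[W_l\le y].$$

On $[0,\infty)$ it is finite, continuous, strictly increasing and unbounded, with $U(0)=1$.

Define $L=U(\xi)$, where $\xi$ is an independent exponential variable of mean one. Then $S(a)=1$ for $a\le1$, and $S(U(y))=e^{-y}$ for $y\ge0$. The mean is

$$\mathbb EL=\sum_{l\ge0}\Pr[W_l\le\xi]=\sum_{l\ge0}\big(\mathbb E\,e^{-Y_1}\big)^l=\mu .$$

We claim that

$$\int_0^u\big(S(u)-\theta S(a)\big)^+da\le(1-\theta)S(u). \tag{3}$$

For $u\le1$, the left side is $(1-\theta)u$, so the claim holds. Now let $u=U(y)$. The map $a\mapsto-\ln S(a)$ sends Lebesgue measure on $[0,u]$ to the renewal measure $dU$ on $[0,y]$, including its unit atom at $0$. The left side of (3) therefore equals

$$e^{-y}\sum_{l\ge0}\mathbb E\Big[(1-\theta e^{\,y-W_l})^+\,\mathbf 1\{W_l\le y\}\Big]
=e^{-y}(1-\theta)\sum_{l\ge0}\Pr[W_l\le y<W_{l+1}].$$

Exactly one of the events in the last sum occurs, so this is $(1-\theta)S(u)$, proving (3).

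To obtain (2), integrate $S(u)\le\theta S(a)+(S(u)-\theta S(a))^+$ over $a\in[u',u]$ and apply (3). ∎

**Theorem 3.** *Every $(n,k,\alpha,\gamma)$ repair scheme with $\gamma>0$ satisfies*

$$B\le n\gamma\,(1-e^{-\alpha/\gamma})+M+n\lceil\log_q(\alpha+1)\rceil+1 .$$

*Proof.* Apply Lemma 2 with $\Delta=\alpha/\gamma$. Start with $n$ new devices at time $0$, and give all devices independent lifetimes distributed as $L$. The failure times are almost surely distinct, so they define a failure sequence. Run the scheme on this sequence with an independent uniform file, performing each repair at the instant of the failure.

Let $J(t)$ be the number of failures up to time $t$. For every horizon $T$, Lemma 1 gives

$$TB'\le\mathbb E\int_0^TZ_{J(t)}\,dt . \tag{4}$$

We split this integral among the devices. Consider a device $d$ installed by time $T$. Suppose it returns $N_d$ symbols up to time $T$, at ages $u_1\le\dots\le u_{N_d}$, with one entry for each symbol. Set $u_i=0$ for $i\le0$. For each $a\geq0$, the indices with $u_{i-\alpha}\le a<u_i$ are the first $\alpha$ indices with $u_i>a$, or all of them if there are fewer. Thus

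$$A_d:=\int_0^\infty\min\big\{\alpha,\ \#\{i:u_i>a\}\big\}\,da=\sum_{i=1}^{N_d}(u_i-u_{i-\alpha}).$$

A device that fails by time $T$ contributes exactly $A_d$ to the integral in (4). A device alive at time $T$ contributes at most $\alpha$ times its age. Writing $a_v(T)$ for the age of the device at node $v$, we get

$$\int_0^TZ_{J(t)}\,dt\le\sum_dA_d+\alpha\sum_va_v(T). \tag{5}$$

Next, fix a device $d$, identified by its node and its position in the succession of devices at that node. Condition on the file and on all lifetimes except its own lifetime $L_d$. This determines when $d$ is installed, and we suppose that this happens by time $T$.

Let $\bar u_1\le\bar u_2\le\cdots$ be the finite list of ages at which $d$ would return symbols up to time $T$ if it did not fail. The coordinator does not know future failures, so the actual list consists exactly of the entries $\bar u_i<L_d$. By (2), the conditional expectations satisfy

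$$\begin{aligned}
\mathbb EA_d=\sum_iS(\bar u_i)(\bar u_i-\bar u_{i-\alpha})
&\le\theta\sum_i\int_{\bar u_{i-\alpha}}^{\bar u_i}S(a)\,da+(1-\theta)\sum_iS(\bar u_i)\\
&\le\alpha\theta\mu+(1-\theta)\,\mathbb EN_d .
\end{aligned}$$

The last step holds because the intervals $[\bar u_{i-\alpha},\bar u_i)$ cover each age at most $\alpha$ times.

Exactly $n+J(T)$ devices are installed by time $T$, and $\sum_dN_d\le\gamma J(T)+c_0$. Removing the conditioning and summing over devices, we obtain from (4) and (5) that

$$TB'\le\alpha\theta\mu\,\big(n+\mathbb EJ(T)\big)+(1-\theta)\big(\gamma\,\mathbb EJ(T)+c_0\big)+\alpha\sum_v\mathbb E\,a_v(T).$$

Divide by $T$ and let $T\to\infty$. The elementary renewal theorem gives $\mathbb EJ(T)/T\to n/\mu$. Also, $a_v(T)/T$ is at most one and tends to zero almost surely, so its expectation tends to zero. Therefore

$$B'\le n\alpha\theta+\frac{n\gamma(1-\theta)}{\mu}=n\alpha\theta+n\gamma(1-\theta-\theta\Delta)=n\gamma(1-\theta),$$

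where we used $\gamma\Delta=\alpha$. ∎

**Remark 2.** Suppose each repair downloads $\gamma/(n-1)$ symbols from every surviving node. On the sequence $1,2,\dots,n,1,2,\dots$, we have $Z_0=\sum_{j=0}^{n-1}\min\{\alpha,j\gamma/(n-1)\}$. This is (1) with $k=d=n-1$; see also [3]. A coordinator therefore cannot reach $\Phi(\rho)$ with such uniform downloads.

## V. Construction of bandwidth-optimal repair schemes

We first construct schemes that attain Theorem 3 when $n-k=o(n)$. We then give a second construction for arbitrary $k$.

### A. Explicit optimal schemes for $n-k=o(n)$

Let $r=n-k$. Fix $\rho>0$, integers $D\ge1$ and $h$ with $r<h\le n$, and a field of size $q\ge h$.

In the cut $Z_j$, downloads from devices installed after repair $j$ count for nothing. The coordinator should therefore avoid such devices, and it must do so for all $j$ at once. We arrange this by grouping the devices and by answering each failure within its own group.

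**a) Cohorts and levels.** A *cohort* is formed from $h$ devices, which are assigned distinct evaluation points in $\mathbb F_q$. It loses members as they fail and never gains any. Devices outside the cohorts form the *pool*.

A cohort has $\alpha$ *stripes*, where stripe $i$ consists of the $i$-th symbol of every member. Each stripe is *blank*, *loaded* or *retired*. Define

$$b_j=\min\{\alpha,\lceil\rho\alpha/j\rceil\}.$$

When the size of a cohort drops to $j\ge r$, the next $b_j$ stripes in cyclic order are *due*. Which stripes are due at each size is thus fixed in advance.

Suppose the cohort currently has $m$ members. For a stripe that is not retired, let $j\in[r,m-1]$ be the largest size at which it is due. Its *level* is $j-r+1$. The level is zero if there is no such size or if the stripe is retired. Thus a stripe of positive level $K$ has at least $K+r$ members. The level will be the number of symbols for which the stripe is responsible.

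**Lemma 4.** *In a cohort of size $m$ with no retired stripes, the levels sum to at least $\alpha(m\Phi(\rho)-r)$.*

*Proof.* We have $\Phi(\rho)=\int_0^1\min\{1,\rho\ln(1/s)\}\,ds\le1$, so the claim is trivial for $m\le r$. For $r\le j<m$, the number of stripes of level at least $j-r+1$ is

$$\min\{\alpha,\ b_{m-1}+\dots+b_j\}\ge\alpha\min\{1,\rho\ln(m/j)\}.$$

The right side is nonincreasing in $j$. Summing over $j$ gives at least

$$\alpha\int_r^m\min\{1,\rho\ln(m/s)\}\,ds\ge\alpha\,(m\Phi(\rho)-r).\qquad∎$$

**b) Loading and converting a stripe.** The coordinator maintains a first-in, first-out *buffer* of symbols and uses two operations.

- *Load* a blank stripe of level $K\ge1$. Remove $K$ symbols from the buffer and use them as the coefficients of a polynomial $f$ of degree less than $K$. Write to each member the value of $f$ at its evaluation point.
- *Convert* a loaded stripe from level $K$ to level $K'<K$. Download its symbols from $K$ members and interpolate a polynomial $g$ of degree less than $K$ through them. Append the coefficients of $g$ in degrees $K',\dots,K-1$ to the buffer. We call these symbols *exported*.

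Conversion does not change any stored symbol. After an earlier conversion, $g$ need not equal $f$, but the exported symbols still suffice.

**Lemma 5.** *Consider a stripe that was loaded with $f$ and now has level $K$. Then $f$ is determined by all the symbols the stripe has exported, together with any $K$ of its stored symbols.*

*Proof.* All these quantities are linear in $f$. It is enough to show that $f=0$ if they all vanish.

We show by induction that the degree of $f$ is less than the level. This is true at loading. If it is true before a conversion, then $g=f$ in that conversion. Since the exported coefficients vanish, it remains true afterwards.

Thus $f$ has degree less than $K$ and has $K$ distinct roots, so $f=0$. ∎

**c) Repair procedure.** After a failure, the coordinator performs four steps.

1. Put the replacement device in the pool. If the failed device belonged to a cohort, remove it from that cohort. Only the levels of the due stripes change; convert each loaded one to its new level. Delete the cohort if it is empty.
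2. Take the oldest cohort, if there is one, and let $m$ be its size. Retire $\lceil\alpha/(Dm)\rceil$ more of its stripes, or all remaining ones if there are fewer. Convert those that are loaded and have positive level to level zero. If all its stripes are now retired, dissolve the cohort and move its members to the pool.
3. While the pool has at least $h$ devices, form a new cohort from $h$ of them and declare its stripes blank.
4. While the buffer has at least $h$ symbols, load a blank stripe of positive level.

For the initial encoding, put all devices in the pool and the file in the buffer, and run steps 3 and 4. All ties are broken by a fixed rule. The purpose of step 2 is to prevent small cohorts from accumulating, since Lemma 4 loses up to $r\alpha$ symbols in each cohort.

**Theorem 6.** *Suppose that*

$$B=\Big\lfloor\alpha\Big((n-2h)\,\Phi(\rho)-\frac{(D+1)\,rn}{h}\Big)\Big\rfloor$$

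*is positive. Then the procedure is a strict $(n,n-r,\alpha,\gamma)$ repair scheme with*

$$\gamma=\rho\alpha+\alpha/D+2h,\qquad M=h-1 .$$

*Its first $J$ repairs write at most $n\alpha+J(\alpha+\alpha/D+h)$ symbols.*

*Proof.* **Number of cohorts.** Cohort memberships and levels do not depend on step 4. A cohort of size $m$ disappears after at most $Dm$ further applications of step 2 to it, because its size cannot grow. At any time, the cohort sizes sum to at most $n$. Since step 2 serves the oldest cohort first, every cohort disappears within $Dn$ repairs of its formation.

Suppose that $g$ cohorts exist after step 3 of some repair. Their $gh$ founding devices are distinct, since a device leaves a cohort only by failure or dissolution. Each of these devices is either still alive or failed in one of the last $Dn$ steps. Hence $g\le(D+1)n/h$.

**Step 4 can always be carried out.** Only the oldest cohort can have retired stripes. After step 3, that cohort and the pool together contain fewer than $2h$ devices. By Lemma 4 and the bound on $g$, the levels of all stripes sum to at least $B$.

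Loading and conversion both preserve the identity

$$\text{length of the buffer}+\text{sum of the levels of the loaded stripes}=B .$$

So whenever the buffer is nonempty, some blank stripe has positive level. This level is less than $h$, so the stripe can be loaded if the buffer has at least $h$ symbols. Step 4 therefore ends with at most $h-1$ symbols in the buffer.

**Recoverability.** Fix any $n-r$ nodes after a repair or after the initial encoding. A stripe of positive level $K$ has at least $K$ members among them. Stripes of cohorts that no longer exist ended at level zero.

Decode all stripes ever loaded, in reverse order of loading. Every symbol exported by a stripe is either still in the buffer or was consumed by a stripe loaded later. Its position is determined by the failure history. All exports of a stripe are therefore known when its turn comes, and Lemma 5 recovers the symbols that it consumed. Finally, each symbol of the file is in the buffer or was consumed by some stripe, so the file is recovered.

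**Download.** Suppose step 1 leaves a cohort with $j\ge r$ members. Each due stripe had level at most $j-r+1\le j$, so enough members remain to convert it. The download is at most $jb_j\le\rho\alpha+h$. If $j<r$, all levels were already zero and nothing is downloaded. Step 2 downloads at most $m\lceil\alpha/(Dm)\rceil\le\alpha/D+h$ symbols. Steps 3 and 4 download nothing.

**Writes.** A device receives at most $\alpha$ symbols during each membership in a cohort. The number of memberships is at most $n+J$ plus the number of times a device is released by a dissolution. Each release requires all $\alpha$ positions of that device to have been retired. A repair retires at most $\alpha/D+h$ positions, counted over all devices. The stated bound follows. ∎

**Theorem 7.** *For every $\rho>0$,*

$$C(1,\rho)=\rho\,(1-e^{-1/\rho}).$$

*This rate is approached by explicit strict schemes for any $k=k(n)<n$ with $n-k=o(n)$.*

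*Proof.* The function $\Phi(\rho)=\int_0^1e^{-z/\rho}\,dz$ is continuous and increasing, so Theorem 3 gives the upper bound. For achievability, apply Theorem 6 with

$$D=\lceil(n/r)^{1/3}\rceil,\qquad h=\lceil n^{2/3}r^{1/3}\rceil,\qquad \alpha\ge Dh .$$

The rate is at least $\Phi(\rho)-O((r/n)^{1/3})$. Moreover, $\gamma/\alpha\le\rho+3/D$ and $M/(n\alpha)\to0$. ∎

**Example 1.** Let $\rho=r=1$ and $\alpha=6$, and consider a cohort formed from four devices. Then $(b_3,b_2,b_1)=(2,3,6)$, and the levels are $3,3,2,2,2,1$, with sum $13$. Suppose all six stripes are loaded and one member fails. In step 1, the coordinator downloads the first two stripes from the three survivors, which costs six symbols. Both stripes drop to level $1$, and four symbols are exported. The survivors keep their contents and remain responsible for the other nine symbols.

**Remark 3 (Resources).** The choice $\alpha=Dh=O(n)$ suffices, and the field does not depend on the number of failures. The coordinator's memory can be eliminated by replicating the buffer on all nodes. This adds $h$ symbols per node, as well as $h$ downloaded and $nh$ written symbols per repair. These amounts are negligible when $\alpha\gg nh$.

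### B. Schemes for arbitrary $k$

When $n-k$ is a constant fraction of $n$, a decoder may miss entire cohorts. We then use a simpler rule: do not download from the nodes that failed most recently. This construction is not explicit, and it updates all nodes in every repair.

**Theorem 8.** *Let $1\le w\le n-1$ and $1\le b\le\alpha$ be integers, and suppose that*

$$B=\sum_{j=n-k}^{n-1}\min\{\alpha,jb\}-\binom w2b$$

*is positive. Over every field with $q>B\,2^{n\alpha}$, there is a strict $(n,k,\alpha,\gamma)$ repair scheme with $\gamma=(n-w)b$ and $M=0$.*

*Proof.* Order the nodes by their most recent failure, starting from an arbitrary order. In each repair, skip the $w$ most recently failed nodes, including the one that has just failed. From every other node, download its next $b$ storage positions in cyclic order. Then replace the symbol at each position in the system by a linear combination of its old value, if that survived, and the downloaded symbols.

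**The graph.** We refine the flow graph to individual positions. Layer $t\ge0$ has one vertex for each of the $n\alpha$ positions after repair $t$. A position in layer $t-1$ is joined to its copy in layer $t$, unless its node fails at step $t$. If it is downloaded at step $t$, it is joined to every vertex of layer $t$. There are also $B$ source vertices, which we regard as downloaded at step $0$ and join to all of layer $0$.

Call a set of $B$ vertices in one layer *linked* if it is joined to the sources by $B$ vertex-disjoint paths.

**The coefficients.** Following the standard argument of [5], [18], we maintain the property that every linked set determines the file. Treat the coefficients on the edges entering layer $t$ as indeterminates. The paths to a linked set in layer $t$ match it with a linked set in the preceding layer, or with the sources if $t=0$.

Setting the matched coefficients to one and all others to zero makes the map from the file to this set invertible. The determinant of that map is therefore a nonzero polynomial of degree at most $B$. There are at most $2^{n\alpha}$ linked sets in the layer. Since $q>B\,2^{n\alpha}$, one choice of coefficients makes all the determinants nonzero. This choice depends only on the failures so far.

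**The cuts.** It remains to show that any set $\mathcal K$ of $k$ nodes, after any repair $t'$, contains a linked set. Otherwise, by Menger's theorem, some set $\Sigma$ of fewer than $B$ vertices separates the sources from the positions of $\mathcal K$ in layer $t'$.

Call a vertex *reached* if some path from a source to it avoids $\Sigma$. Let $t\le t'$ be the last step at which a reached vertex is downloaded. Such a step exists because some source lies outside $\Sigma$. Every vertex of layer $t$ outside $\Sigma$ is reached.

Call a position *counted* if one of the following holds:

- it is downloaded at a step in $(t,t']$, before the first failure of its node after step $t$;
- its node belongs to $\mathcal K$ and does not fail in $(t,t']$.

Follow the copies of a counted position from layer $t$ until it is downloaded or reaches layer $t'$. This path must meet $\Sigma$, by the choice of $t$ in the first case and by separation in the second. The paths of different positions are disjoint. Hence $|\Sigma|$ is at least the number of counted positions.

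Let $\mathcal A$ be the set of nodes all of whose positions are counted, and put $a=|\mathcal A|$. If $a\ge k$, then $|\Sigma|\ge k\alpha\ge B$, a contradiction.

Otherwise, at least $k-a$ nodes outside $\mathcal A$ fail in $(t,t']$, since all nodes of $\mathcal K\setminus\mathcal A$ do. List the nodes outside $\mathcal A$ by their first failure after step $t$. At the $i$-th such failure, $n-a-i$ of them have not yet failed. At most $(w-i)^+$ of these are skipped, because at least $i$ nodes have failed more recently than any of them.

Each of the others supplies $b$ counted positions. These positions have not been counted at an earlier step, since a cyclic scan can repeat a position only on a node in $\mathcal A$. Therefore

$$|\Sigma|\ge a\alpha+b\sum_{i=1}^{k-a}\big(n-a-i-(w-i)^+\big)\ge a\alpha+\sum_{j=n-k}^{n-a-1}jb-\binom w2b\ge B,$$

which is again a contradiction. ∎

For $w=1$, Theorem 8 gives (1) with $d=n-1$. Increasing $w$ lowers the download linearly, while the loss in file size is quadratic.

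**Corollary 9.** *Let $0<\kappa\le1$ and $\rho>0$. If $\rho(1-\kappa)<1$, then $C(\kappa,\rho)>R_{\rm reg}(\kappa,\rho)$. Otherwise, $C(\kappa,\rho)=R_{\rm reg}(\kappa,\rho)=\kappa$.*

*Proof.* For $0<\varepsilon<1$, apply Theorem 8 with $w=\lfloor\varepsilon n\rfloor$, $\alpha=n^2$ and $b=\lfloor\rho\alpha/(n-w)\rfloor$. With $\rho'=\rho/(1-\varepsilon)$, letting $n\to\infty$ gives

$$C(\kappa,\rho)\ge R_{\rm reg}(\kappa,\rho')-\rho'\varepsilon^2/2 .$$

Suppose that $\rho(1-\kappa)<1$. For small $\varepsilon$,

$$R_{\rm reg}(\kappa,\rho')-R_{\rm reg}(\kappa,\rho)\ge(\rho'-\rho)\int_{1-\kappa}^{\min\{1,1/\rho'\}}s\,ds=\Omega(\varepsilon),$$

which exceeds the quadratic loss.

If $\rho(1-\kappa)\ge1$, letting $\varepsilon\to0$ gives $C(\kappa,\rho)\ge\kappa$. The reverse inequality follows from $B\le k\alpha+M$. ∎

**Example 2.** Take $n=14$, $k=10$, $w=4$, $b=1$ and $\alpha=10$, so that $\gamma=10$. Theorem 8 stores $B=79-6=73$ symbols. With the same $n,k,\alpha,\gamma$, the bound (1) is at most $850/13<66$.

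## VI. Bandwidth savings of optimal repair

We compare Theorem 7 with two standard ways of surviving every failure sequence. The first is a regenerating code with $k=d=n-1$. The second is lazy repair of an MDS code of rate $R$, which is the principle behind [6]. Lazy repair downloads the whole file once in about $(1-R)n$ failures, so its rate is $\rho/(1+\rho)$. The table gives the limiting rates.

| $\rho$ | Lazy MDS repair | Regenerating codes | Capacity $\Phi(\rho)$ |
|---|---|---|---|
| $1/4$ | 0.200 | 0.125 | 0.245 |
| $1/2$ | 0.333 | 0.250 | 0.432 |
| $1$ | 0.500 | 0.500 | 0.632 |
| $2$ | 0.667 | 0.750 | 0.787 |
| $5$ | 0.833 | 0.900 | 0.906 |

The comparison has three regions.

- **Small $\rho$.** Here $\Phi(\rho)\sim\rho$. Regenerating codes use about twice the necessary bandwidth, and lazy repair is optimal to first order.
- **Intermediate $\rho$.** At rate $1/2$, both standard schemes need $\rho=1$, while the optimum is $\rho\approx0.628$. This is a saving of about 37%.
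- **Large $\rho$.** Here $\Phi(\rho)=1-\frac1{2\rho}+\frac1{6\rho^2}+O(\rho^{-3})$. The first two terms agree with [1]–[3], and the gain over regenerating codes is of second order.

## VII. Conclusions and future directions

We determined the largest rate at which a large storage system can survive every failure sequence with a given repair bandwidth. The rate is $\rho(1-e^{-1/\rho})$. It is attained by explicit schemes that download nonuniformly and convert codewords without rewriting them. We also showed that, for every ratio $k/n$, the regenerating tradeoff can be improved at every bandwidth below that of the minimum-storage point.

The main remaining problem is to find $C(\kappa,\rho)$ for $\kappa<1$ and $\rho(1-\kappa)<1$. In this range, our results place it strictly above $R_{\rm reg}(\kappa,\rho)$ and at most $\min\{\kappa,\Phi(\rho)\}$. It would also be useful to know the exact optimum for small $n$. Finally, our optimal scheme uses functional repair, and its decoder depends on the failure history. We do not know whether the same download and write costs can be achieved while keeping the file in systematic form.
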